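\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Complete Bismut--Hermitian--Einstein manifolds with reduced holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete Riemannian manifold of any dimension, carrying a metric connection with closed skew torsion and holonomy in $\SU(2)$, is a steady gradient generalized Ricci soliton. No bound on curvature, torsion or volume is assumed. In dimension six this strengthens, in both directions, the spinorial description of Bismut--Hermitian--Einstein manifolds due to Brienza, Crisafio, Fino and Martelli. On a complete simply connected threefold, their equations follow from the existence of one Bismut-parallel vector field. Conversely, every complete generic solution is transversally locally conformally K\"ahler, and if the parameter is imaginary or the chiral norms are unequal, its universal cover splits off a line. In particular, the complete examples with non-closed transverse Lee form, whose existence they left open, do not exist. In dimension four we obtain that a complete strong HKT manifold is globally conformally hyper-K\"ahler or a Hopf surface.
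\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Metric connections with skew torsion and reduced holonomy entered geometry through string theory \cite{Hull,Str}. When the torsion is closed, a parallel spinor makes the metric a steady generalized Ricci soliton, whose soliton field is a Lee form. This field need not be a gradient. For the associated sigma model, the difference between a soliton and a gradient soliton is the one-loop difference between scale invariance and conformal invariance \cite{HT}.

On a compact manifold there is no difference. Perelman's energy functional \cite{Pe}, extended to include torsion in \cite{OSW}, always provides a potential; see \cite{GFS,PW}. The structure theory of compact Bismut--Hermitian--Einstein (BHE) manifolds rests on this fact. The Lee form differs from the differential of the potential by a Bismut-parallel field \cite{GFJS}, and on a non-K\"ahler threefold the geometry transverse to this field and its conjugate is conformally K\"ahler \cite{ABLS}. Kennon and Streets \cite{KS} treat other holonomy groups in the same way. In real dimension four the compact case goes back to Boyer \cite{Bo} and Gauduchon--Ivanov \cite{GI}.

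Much less is known without compactness, although complete examples are plentiful \cite{CHS,GMW,PR1,PR2}. Papadopoulos and Witten \cite{PW} exhibit incomplete targets for which scale invariance does not imply conformal invariance, and point out that compactness or some form of completeness is needed. Recently Brienza, Crisafio, Fino and Martelli \cite{BCFM} recovered the reduction of \cite{ABLS} on arbitrary six-manifolds from a system of generalized Killing spinor equations (GKSE), depending on a constant $\kappa$. The dilaton is part of their data, so the soliton potential is assumed from the start. They also found new branches, with $\kappa$ imaginary or with chiral components of unequal norm, in which the transverse Lee form need not be closed. They showed that these branches have no compact members. They gave an incomplete example with non-closed transverse Lee form, and left open whether a complete one exists.

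We show that completeness alone settles both points. Our main result, Theorem~\ref{thm:main}, concerns a complete manifold of any dimension with closed torsion and holonomy in $\SU(2)$. It states that \emph{the transverse Lee form is exact unless the connection is flat}, so that the metric is always a gradient soliton. In dimension six it follows that the GKSE need not be assumed: they hold on every complete simply connected BHE threefold with a non-zero parallel vector field (Theorem~\ref{thm:suff}). It also follows that the complete simply connected solutions in the new branches are exactly the Riemannian products $\R\times N^5$ obtained by adding a linear dilaton to a solution with real $\kappa$ and equal norms (Theorem~\ref{thm:split}). This answers the question of \cite{BCFM} in the negative (Corollary~\ref{cor:imag}). In dimension four we obtain the complete version of the theorems of Boyer and Gauduchon--Ivanov (Corollary~\ref{cor:four}).

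In physical terms, completeness is enough for one-loop scale invariance to imply conformal invariance on these targets. Moreover, the solutions of generalized supergravity found in \cite[Appendix~D]{BCFM} are locally ordinary Type~I solutions whenever the internal space is complete.

The proof replaces the minimizer of Perelman's functional, which need not exist, by a solution $\rho$ of the conjugate heat equation. The energy estimate for $\rho$ is a form of the monotonicity formulas of \cite{Pe,OSW,St}, and we use the gradient estimates of Bakry--\'Emery theory. The new point is as follows. The quaternionic structure produces three divergence-free fields from $\rho$, and a non-exact Lee form produces a fourth. Together they control the gradient of $\rho$ so well that $\rho$ cannot spread out. It then converges to an invariant probability density, which yields a parallel frame. The argument does not apply to threefolds with no parallel vector field; see Section~\ref{sec:outlook}.

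\section{Closed torsion and $\SU(2)$ holonomy}

\subsection{Conventions}
Manifolds are connected and without boundary. Our conventions are those of \cite{BCFM}, except that $D$ is the Levi-Civita connection and $\nabla$ is defined by
\[
 g(\nabla_XY,Z)=g(D_XY,Z)+\tfrac12H(X,Y,Z),\qquad \dd H=0.
\]
We identify vectors with one-forms, take components in an orthonormal frame, and sum over repeated indices. The divergence of a vector field is the same for $D$ and $\nabla$. We write $R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$ and $\Rc_{jk}=R_{ijki}$ for the curvature of $\nabla$, and $\Rc^g$ for the Riemannian Ricci tensor. The following identities are standard \cite{IP,GFS}:
\begin{gather}
 R_{ijkl}+R_{iklj}+R_{iljk}=\nabla_iH_{jkl},\label{eq:bianchi}\\
 \Rc_{jk}+\Rc_{kj}=2\Rc^g_{jk}-\tfrac12H^2_{jk},\qquad
 \Rc_{jk}-\Rc_{kj}=\nabla_iH_{ijk},\label{eq:ricci}\\
 (\dd\alpha)_{ij}=\nabla_i\alpha_j-\nabla_j\alpha_i+H_{ijk}\alpha_k
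 \qquad(\alpha\in\Omega^1).\label{eq:d}
\end{gather}
The pair $(g,H)$ is a (steady) \emph{gradient generalized Ricci soliton} if $\Rc+\nabla\dd f=0$ for some function $f$. A Hermitian manifold is \emph{BHE} if its Bismut torsion is closed and its Bismut Ricci form vanishes. In that case $\Rc=-\nabla\theta_J$, where $\theta_J$ is the Lee form \cite{IP}.

\subsection{The transverse Lee form}

\begin{definition}
A \emph{strong $\SU(2)$-manifold} is a triple $(M^n,g,H)$, with $n\ge4$ and $\dd H=0$, such that the holonomy group of $\nabla$ lies in $\SU(2)\subset\SO(4)\subset\SO(n)$.
\end{definition}

On such a manifold we fix a parallel splitting $TM=\cV\oplus\cH$, a parallel orthonormal frame $V_1,\dots,V_{n-4}$ of $\cV$ with dual forms $\eta_A$, and a parallel orthogonal quaternionic triple $I_1,I_2,I_3$ on $\cH$, extended by zero on $\cV$. We orient $\cH$ so that the forms $\omega_a=g(\cdot,I_a\cdot)$ are self-dual, and write $\varepsilon$ and $\star$ for its volume form and Hodge operator. Each $R(X,Y)$ is then horizontal and anti-self-dual. The \emph{transverse Lee form} is the horizontal one-form $\theta$ such that the horizontal part of $H$ is $-\star\theta$. That is,
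\begin{equation}\label{eq:theta}
 H_{ijk}=-\theta_m\varepsilon_{mijk}\qquad\text{for horizontal }i,j,k.
\end{equation}

\begin{lemma}\label{lem:soliton}
We have $\Rc=-\nabla\theta$. In particular, $\Rc^g(X,X)+(D_X\theta)(X)\ge0$ for all $X$.
\end{lemma}

\begin{proof}
Both $\Rc_{il}$ and $\nabla_i\theta_l$ vanish for vertical $l$. For horizontal $l$, anti-self-duality, \eqref{eq:bianchi} and \eqref{eq:theta} give
\[
 \Rc_{il}=R_{ijjl}=\tfrac12\varepsilon_{ljpq}R_{ijpq}
 =\tfrac16\varepsilon_{ljpq}\nabla_iH_{jpq}=-\nabla_i\theta_l.
\]
The inequality follows from \eqref{eq:ricci} and $H^2\ge0$.
\end{proof}

Each $V_A$ is Killing and $\dd\eta_A=\iota_{V_A}H$. Hence $V_A$ preserves $H$ and $\nabla$, and $\mathcal L_{V_A}$ maps parallel tensors to parallel tensors. In particular $[V_A,V_B]=-H(V_A,V_B,\cdot)$ is parallel. A non-zero parallel horizontal field $Y$ gives the parallel frame $Y,I_1Y,I_2Y,I_3Y$ of $\cH$. Therefore \emph{$\cV$ is involutive unless $\nabla$ is flat}.

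Assume for the rest of this section that $\cV$ is involutive. The flows of the $V_A$ then preserve $\cV$, $\cH$, $\varepsilon$ and $\theta$. We call a form \emph{basic} if it is horizontal and invariant under these flows. Thus $\theta$ and $F:=\dd\theta$ are basic.

On tensors, $\nabla_{V_A}-\mathcal L_{V_A}$ is the action of the skew endomorphism $\iota_{V_A}H$. Let $F_A$ be the horizontal part of $\dd\eta_A$. Then $\mathcal L_{V_A}$ acts on the forms $\omega_a$ as the infinitesimal rotation given by the self-dual part $F_A^+$. Since each $\mathcal L_{V_A}\omega_a$ is parallel, so is $F_A^+$.

For a two-form $\beta$, the component $(\dd\beta)_{ijk}$ is the cyclic sum of $\nabla_i\beta_{jk}+H_{ijl}\beta_{lk}$. If $\beta$ is horizontal, \eqref{eq:theta} turns this into
\begin{equation}\label{eq:dbeta}
 \tfrac16\varepsilon_{ijkm}(\dd\beta)_{ijk}=\nabla_i(\star\beta)_{im}+\theta_i\beta_{im}.
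\end{equation}
In particular, the horizontal part of $\dd\omega_a$ is $\theta\wedge\omega_a$.

\begin{lemma}\label{lem:asd}
The form $F$ is anti-self-dual. For every basic function $\rho$,
\[
 \dv\bigl(I_a(\dd\rho+\rho\theta)\bigr)=0,\qquad a=1,2,3.
\]
\end{lemma}

\begin{proof}
Let $j,k$ be horizontal. By \eqref{eq:d} and \eqref{eq:theta}, $F_{jk}=\nabla_j\theta_k-\nabla_k\theta_j$. By \eqref{eq:ricci} and Lemma~\ref{lem:soliton}, this equals $-\nabla_iH_{ijk}$. The vertical indices $i$ contribute the terms $\nabla_{V_A}\dd\eta_A$. These vanish, because $\mathcal L_{V_A}\dd\eta_A=0$ and $\iota_{V_A}H$ commutes with itself. The horizontal indices give $\nabla_iH_{ijk}=\varepsilon_{imjk}\nabla_i\theta_m=(\star F)_{jk}$. Hence $\star F=-F$.

For a horizontal one-form $\alpha$, equations \eqref{eq:d} and \eqref{eq:theta} give
\[
 \dv(I_a\alpha)=(\omega_a)_{ij}\nabla_i\alpha_j
 =\tfrac12(\omega_a)_{ij}(\dd\alpha+\theta\wedge\alpha)_{ij}.
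\]
For $\alpha=\dd\rho+\rho\theta$ we have $\dd\alpha+\theta\wedge\alpha=\rho F$, which is orthogonal to $\omega_a$.
\end{proof}

\subsection{A Bochner formula}
On functions and one-forms we set
\[
 \dv_\theta\alpha=\dv\alpha-\langle\theta,\alpha\rangle,\qquad
 \Delta_\theta v=\dv_\theta\dd v,\qquad
 \Box\alpha=\nabla_i\nabla_i\alpha-\nabla_\theta\alpha+\iota_\alpha F.
\]
The formal adjoints of $\Delta_\theta$ and $\Box$ for the Riemannian volume are
\[
 \Delta_\theta^*\rho=\dv(\dd\rho+\rho\theta),\qquad
 \Box^*j=\nabla_i\nabla_ij+\nabla_i(\theta_ij)-\iota_jF.
\]

\begin{proposition}\label{prop:bochner}
\begin{enumerate}
\item The operators $\Box$ and $\Box^*$ commute with each $I_a$ and with the projection onto $\cH$.
\item For every function $v$ we have $\Box\,\dd v=\dd\Delta_\theta v$.
\item If $\alpha$ is a basic one-form and $(\dd\alpha)^+=v_a\omega_a$, then $\Box\alpha=\dd\dv_\theta\alpha-2I_a\dd v_a$.
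\end{enumerate}
\end{proposition}

\begin{proof}
The first statement holds because $F$ is horizontal and anti-self-dual.

Let $\alpha$ be any one-form and $\beta=\dd\alpha$. Take the divergence of \eqref{eq:d} and use the Ricci identity
\[
 \nabla_i\nabla_j\alpha_i=\nabla_j\dv\alpha+\Rc_{jk}\alpha_k-H_{ijk}\nabla_k\alpha_i.
\]
The terms involving $H$ and $\nabla\alpha$ cancel, and \eqref{eq:ricci} gives
\[
 \nabla_i\nabla_i\alpha_j=\nabla_j\dv\alpha+\Rc_{kj}\alpha_k+\nabla_i\beta_{ij}.
\]
Applying \eqref{eq:d} to $\theta$ and to $\alpha$, we also find
\[
 \nabla_j\langle\theta,\alpha\rangle
 =\alpha_k\nabla_k\theta_j+\theta_k\nabla_k\alpha_j-\alpha_kF_{kj}-\theta_k\beta_{kj}.
\]
Since $\Rc_{kj}=-\nabla_k\theta_j$, these combine to give
\[
 (\Box\alpha)_j=\nabla_j\dv_\theta\alpha+\nabla_i\beta_{ij}-\theta_i\beta_{ij}.
\]
This proves (2). If $\alpha$ is basic, then $\beta$ is closed and horizontal. By \eqref{eq:dbeta}, the last two terms then add up to $2\nabla_i\beta^+_{ij}$, which proves (3).
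\end{proof}

\section{Heat flow of the Lee form}

In this section $(M,g,H)$ is a complete strong $\SU(2)$-manifold with $\cV$ involutive. Integrals are taken with respect to the Riemannian volume.

\subsection{Reduction to a compact symmetry group}

\begin{lemma}\label{lem:quotient}
The manifold $M$ covers a complete strong $\SU(2)$-manifold to which the $V_A$ and $I_a$ descend, and on which the flows of the $V_A$ generate a relatively compact group of isometries.
\end{lemma}

\begin{proof}
The $V_A$ span a Lie algebra with totally skew structure constants. It is therefore the sum of its centre and a compact semisimple algebra, and the latter generates a compact group. The closure $G$ in $\mathrm{Isom}(M)$ of the group generated by the centre is a connected abelian Lie group. It preserves $H$ and the $V_A$, and acts on the $\omega_a$ through a homomorphism $G\to\SO(3)$ whose image is trivial or a circle. The kernel is closed and cocompact in $G\cong T^p\times\R^q$, so it contains a discrete, torsion-free, cocompact subgroup $\Lambda$. Since $\mathrm{Isom}(M)$ acts properly, $\Lambda$ acts freely and properly discontinuously. The quotient $M/\Lambda$ has the required properties.
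\end{proof}

From now on in this section we replace $M$ by this quotient, and let $K$ be the compact closure of the group generated by the flows. Basic forms are the horizontal $K$-invariant forms, and $M$ is exhausted by smooth bounded $K$-invariant domains $\Omega$.

\subsection{The scalar semigroup}
Let $P_t$ be the minimal semigroup generated by $\Delta_\theta$, that is, the increasing limit of the Dirichlet semigroups of the domains $\Omega$. By Lemma~\ref{lem:soliton}, the Bakry--\'Emery curvature of $\Delta_\theta$ is non-negative. On a complete manifold this implies, for an arbitrary smooth drift and all $v\in C_c^\infty(M)$,
\begin{equation}\label{eq:BE}
 P_t1=1,\qquad \|\dd P_tv\|_\infty\le\|\dd v\|_\infty,\qquad
 \|\dd P_tv\|_\infty\le Ct^{-1/2}\|v\|_\infty.
\end{equation}
See \cite{Ba}, \cite[Chapter~2]{Wa} and \cite[Theorem~2.1]{CTT}. The dual semigroup $P_t^*$ on $L^1(M)$ solves $\partial_tw=\Delta_\theta^*w$ and preserves integrals. It maps non-zero non-negative functions to smooth positive ones.

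We need two further properties. The first is
\begin{equation}\label{eq:mix}
 \|P_t^*w\|_1\longrightarrow0\quad\text{as }t\to\infty,\qquad\text{if }w\in L^1\text{ and }\textstyle\int w=0.
\end{equation}
By density we may assume that $w$ has compact support. For $|v|\le1$ and a fixed point $o$, \eqref{eq:BE} then gives
\[
 \Bigl|\int vP_t^*w\Bigr|=\Bigl|\int w\,\bigl(P_tv-P_tv(o)\bigr)\Bigr|\le Ct^{-1/2}\int|w|\,\mathrm{dist}(o,\cdot).
\]

For the second, let $w\ge0$ be locally $C^{1,1}$ on $M\times[T,t]$, and suppose that $(\partial_t-\Delta_\theta^*)w\ge h$ almost everywhere, where $h$ is continuous with integrable negative part. Then
\begin{equation}\label{eq:super}
 w_t\ge P^*_{t-T}w_T+\int_T^tP^*_{t-r}h_r\,\dd r.
\end{equation}
Indeed, the maximum principle gives this inequality for the Dirichlet semigroup of each $\Omega$, and we let $\Omega$ increase to $M$.

\subsection{The flow of one-forms}

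\begin{lemma}\label{lem:flow}
Let $j_0$ be a smooth compactly supported one-form. There is a smooth solution of $\partial_tj=\Box^*j$ on $M\times[0,\infty)$ with initial value $j_0$ such that
\[
 |j_t|\le P_t^*|j_0|,\qquad
 \dv(Sj_t)=P_t^*\dv(Sj_0)\quad\text{for }S\in\{\mathrm{Id},I_1,I_2,I_3\}.
\]
If $j_0$ is basic, so is $j_t$.
\end{lemma}

\begin{proof}
Let $\Omega$ contain the support of $j_0$. Let $j^\Omega$ and $w^\Omega$ be the Dirichlet solutions for $\Box^*$ and $\Delta_\theta^*$ with initial values $j_0$ and $|j_0|$. Since $F$ is skew, Kato's inequality and the maximum principle give $|j^\Omega|\le w^\Omega\le P_t^*|j_0|$. By interior estimates, a subsequence of the $j^\Omega$ converges smoothly on compact sets to a solution $j$. It is basic if $j_0$ is, by uniqueness on each $\Omega$.

Fix $v\in C_c^\infty(M)$ and put $\alpha_r=S\,\dd P_{t-r}v$. By Proposition~\ref{prop:bochner} we have $\partial_r\alpha=-\Box\alpha$, and $|\alpha|\le\|\dd v\|_\infty$ by \eqref{eq:BE}. On $\partial\Omega$, with outer normal $\nu$, we have $|\nabla_\nu j^\Omega|\le-\partial_\nu w^\Omega$. Green's formula therefore gives
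\[
 \Bigl|\int\langle j^\Omega_t,S\dd v\rangle-\int\langle j_0,S\dd P_tv\rangle\Bigr|
 \le-\|\dd v\|_\infty\int_0^t\!\!\int_{\partial\Omega}\partial_\nu w^\Omega
 =\|\dd v\|_\infty\Bigl(\int|j_0|-\int w_t^\Omega\Bigr).
\]
The right-hand side tends to zero because $P_t^*$ preserves integrals. The limit is the weak form of the divergence identity.
\end{proof}

Fix a basic function $\zeta\in C_c^\infty(M)$ with $\int\zeta^2=1$, and set
\[
 \rho_t=P^*_{t+1}\zeta^2,\qquad \psi=\theta+\dd\log\rho\qquad(t>-1).
\]
Thus $\rho_t$ is a smooth positive basic probability density, and $\psi$ is basic with $\dd\psi=F$. Put $\cD=\partial_t-\nabla_i\nabla_i-\nabla_{2\psi-\theta}$. For a function $w$ and a one-form $Y$,
\begin{equation}\label{eq:conj}
 (\partial_t-\Delta_\theta^*)(\rho w)=\rho\,\cD w,\qquad
 (\partial_t-\Box^*)(\rho Y)=\rho\,(\cD Y+\iota_YF).
\end{equation}
Hence, if $\rho Y$ and $\rho Y'$ both solve $\partial_tj=\Box^*j$, then
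\begin{equation}\label{eq:product}
 \cD\langle Y,Y'\rangle=-2\langle\nabla Y,\nabla Y'\rangle.
\end{equation}

The next lemma is where we avoid any growth assumption on $\theta$.

\begin{lemma}\label{lem:energy}
The form $\rho\psi$ solves $\partial_tj=\Box^*j$. There is a constant $E$ such that, for all $t\ge0$,
\[
 \int\rho_t|\psi_t|^2\le E,\qquad
 \int_0^\infty\!\!\int\rho|\nabla\psi|^2\le E,\qquad
 \|\partial_t\rho_t\|_1\le E.
\]
\end{lemma}

\begin{proof}
Let $\gamma=2\dd\zeta+\zeta\theta$. Let $k$ be the solution given by Lemma~\ref{lem:flow} which starts at time $-1$ from $\zeta\gamma=\dd\zeta^2+\zeta^2\theta$. It is basic, and by Lemmas~\ref{lem:asd} and~\ref{lem:flow},
\[
 \dv(I_ak)=0,\qquad \dv k_t=P^*_{t+1}\Delta_\theta^*\zeta^2=\partial_t\rho_t.
\]
The second identity bounds $\|\partial_t\rho_t\|_1$. For a compactly supported basic one-form $\alpha$, Proposition~\ref{prop:bochner}(3) now gives
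\[
 \frac{\dd}{\dd t}\int\langle k,\alpha\rangle
 =\int\langle k,\dd\dv_\theta\alpha\rangle
 =-\int\partial_t\rho\,\dv_\theta\alpha
 =\frac{\dd}{\dd t}\int\langle\dd\rho+\rho\theta,\alpha\rangle.
\]
The forms $k$ and $\dd\rho+\rho\theta$ are basic and agree at $t=-1$. Averaging arbitrary test forms over $K$, we conclude that $k=\dd\rho+\rho\theta=\rho\psi$.

Put $w_t=P^*_{t+1}|\gamma|^2$. By the Cauchy--Schwarz inequality, $|k_t|^2\le\bigl(P^*_{t+1}|\zeta\gamma|\bigr)^2\le\rho_tw_t$. Hence $\rho|\psi|^2\le w$, and $\int w_t=\int|\gamma|^2$. By \eqref{eq:conj} and \eqref{eq:product}, the non-negative function $w-\rho|\psi|^2$ satisfies
\[
 (\partial_t-\Delta_\theta^*)(w-\rho|\psi|^2)=2\rho|\nabla\psi|^2.
\]
Integrating \eqref{eq:super} over $M$ gives $2\int_0^\infty\!\int\rho|\nabla\psi|^2\le\int|\gamma|^2$.
\end{proof}

\section{Exactness of the transverse Lee form}

\begin{theorem}\label{thm:main}
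Let $(M^n,g,H)$ be a complete strong $\SU(2)$-manifold.
\begin{enumerate}
\item If $\nabla$ is not flat, then $\theta=\dd f$ for a basic function $f$.
\item If $\nabla$ is flat and $\cV$ is involutive, then $D\theta=0$.
\end{enumerate}
In every case $(g,H)$ is a gradient generalized Ricci soliton, with potential $f$ in case \textup{(1)} and with constant potential if $\nabla$ is flat.
\end{theorem}

\begin{proof}
The last assertion follows from (1) and Lemma~\ref{lem:soliton}. In case (2), the same lemma gives $\nabla\theta=0$. Then $F=0$, since $F$ is horizontal with $F_{jk}=\nabla_j\theta_k-\nabla_k\theta_j$ for horizontal $j,k$. Hence $\iota_\theta H=0$ by \eqref{eq:d}, and $D\theta=0$.

To prove (1), suppose that $\nabla$ is not flat and $\theta$ is not exact. Then $\cV$ is involutive. Both assumptions pass to the quotient of Lemma~\ref{lem:quotient}, so we may work there, with $\rho$ and $\psi$ as above. The letter $C$ denotes constants independent of the point and of all time variables.

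\smallskip\noindent\emph{Step 1: a fourth divergence-free field.}
Since $\theta$ is not exact, there is a compactly supported one-form $j_0$ with
\[
 \dv j_0=0,\qquad c:=\int\langle j_0,\theta\rangle>0.
\]
If $F\not\equiv0$, take $j_0=\dd^*(\varphi F)$ for a suitable cutoff $\varphi\ge0$. Otherwise take the Hodge dual of a Thom form of a loop on which $\theta$ has non-zero period, with the appropriate sign. After scaling we may assume that $|j_0|\le\rho_0$.

Let $j$ be given by Lemma~\ref{lem:flow}, and set
\[
 Z=j/\rho,\qquad \sigma=\langle Z,\psi\rangle,\qquad e=|\nabla Z|^2+|\nabla\psi|^2.
\]
Then $|Z|\le1$ and $\dv(\rho Z)=0$. Applying \eqref{eq:super} to $\rho(1-|Z|^2)$ shows that $\rho|\nabla Z|^2$ is integrable on $M\times[0,\infty)$. Together with Lemma~\ref{lem:energy}, this gives
\begin{equation}\label{eq:tail}
 \delta(T):=\int_T^\infty\!\!\int\rho e\longrightarrow0\qquad\text{as }T\to\infty.
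\end{equation}

\smallskip\noindent\emph{Step 2: a conservation law.}
We claim that $\int\rho_t\sigma_t=c$ for all $t\ge0$. This holds at $t=0$ because $\dv j_0=0$.

Since $\dd\psi=F$ is anti-self-dual, Proposition~\ref{prop:bochner}(3) gives $\Box\psi=\dd\dv_\theta\psi$. Moreover, $\partial_t\psi=\dd\,\partial_t\log\rho$ and $\partial_t\log\rho=\dv_\theta\psi+|\psi|^2$. Hence
\[
 \partial_t\langle j,\psi\rangle
 =\langle\Box^*j,\psi\rangle-\langle j,\Box\psi\rangle
 +\bigl\langle j,\dd(2\partial_t\log\rho-|\psi|^2)\bigr\rangle.
\]
As $\dv j=0$, the right-hand side is the divergence of the vector field with components
\[
 \rho\bigl(\langle\nabla_iZ,\psi\rangle-\langle Z,\nabla_i\psi\rangle+\sigma\psi_i-|\psi|^2Z_i\bigr)+2Z_i\,\partial_t\rho.
\]
This field is integrable on $M\times[0,t]$, by $|Z|\le1$, Lemma~\ref{lem:energy} and \eqref{eq:tail}. By completeness there are cutoffs increasing to $1$ whose gradients tend uniformly to zero. Testing against them proves the claim.

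\smallskip\noindent\emph{Step 3: localization.}
Since $\sigma\le|\psi|$, Step 2 and the Cauchy--Schwarz inequality show that $\{\sigma\ge c/2\}$ has $\rho_t$-measure at least $c^2/(4E)$. By Chebyshev's inequality there is a constant $b$ such that $\{\sigma\ge c/2,\ |\psi|\le b\}$ has $\rho_t$-measure at least $c^2/(8E)$ for all $t$. Choose a smooth function $\chi:\R^2\to[0,1]$, compactly supported in $(0,\infty)\times\R$ and equal to $1$ on $[c/2,b]\times[0,b^2]$. Set
\[
 a=\chi(\sigma,|\psi|^2)\sqrt\rho,\qquad u=a^2.
\]
Then $0\le u\le\rho$ and $\int u_t\ge c^2/(8E)$. We claim that
\begin{equation}\label{eq:key}
 |(\partial_t-\Delta_\theta^*)u|+|\dd a|^2\le C\rho e.
\end{equation}

Where $(\sigma,|\psi|^2)$ lies in the support of $\chi$, we have $C^{-1}\le\sigma\le|\psi|\le C$, and so $|\dd\sigma|^2+|\dd|\psi|^2|^2\le Ce$. By \eqref{eq:product}, also $|\cD\sigma|+|\cD|\psi|^2|\le Ce$. The chain rule and \eqref{eq:conj} now bound the first term of \eqref{eq:key}.

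For the second term it remains to bound the horizontal form $\dd\log\rho$ on the same set. By Lemma~\ref{lem:asd} and Step 1, the fields $\rho I_1\psi$, $\rho I_2\psi$, $\rho I_3\psi$ and $\rho Z$ are divergence-free. Thus, for $Y\in\{I_1\psi,I_2\psi,I_3\psi,Z\}$,
\[
 |\langle\dd\log\rho,Y\rangle|=|\dv Y|\le C\sqrt e.
\]
The first three choices bound the part of $\dd\log\rho$ orthogonal to $\psi$. The last then bounds its component along $\psi$, because $|Z|\le1$ and $\langle Z,\psi\rangle\ge C^{-1}$. Hence $|\dd\log\rho|^2\le Ce$ on this set, and \eqref{eq:key} follows.

\smallskip\noindent\emph{Step 4: comparison of $u$ and $\rho$.}
Applying \eqref{eq:super} to $u$ and to $\rho-u$, and using \eqref{eq:key}, we get
\[
 \|u_t-P^*_{t-T}u_T\|_1\le C\delta(T)\qquad(t\ge T).
\]
In particular, $m_t=\int u_t$ converges to some $m>0$. By \eqref{eq:mix} applied to $u_T-m_T\rho_T$, we have $\limsup_{t\to\infty}\|u_t-m_T\rho_t\|_1\le C\delta(T)$. Letting $T\to\infty$ gives
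\begin{equation}\label{eq:urho}
 \|u_t-m\rho_t\|_1\longrightarrow0.
\end{equation}
For fixed $\tau>0$, \eqref{eq:mix} also gives $\|\rho_{t+\tau}-\rho_t\|_1\to0$. Therefore
\begin{equation}\label{eq:fixedtau}
 \|u_{t+\tau}-u_t\|_1\longrightarrow0\qquad\text{as }t\to\infty,\text{ for each fixed }\tau.
\end{equation}

\smallskip\noindent\emph{Step 5: uniformity in $\tau$.}
Let a prime denote the time shift by $\tau$, and put
\[
 \Xi=\Gamma(u,u'),\qquad \Gamma(x,y)=\frac{(x-y)^2}{x+y},\qquad\Gamma(0,0)=0.
\]
As a function of $(a,a')$, $\Xi$ is homogeneous of degree two and smooth away from the origin. Thus $\Xi$ is locally $C^{1,1}$, and its derivatives up to second order vanish almost everywhere on $\{u=u'=0\}$. Elsewhere, since $\Gamma$ is homogeneous of degree one,
\[
 (\partial_t-\Delta_\theta^*)\Xi
 =\Gamma_x\,(\partial_t-\Delta_\theta^*)u+\Gamma_y\,(\partial_t-\Delta_\theta^*)u'
 -\frac{8\,|u'\dd u-u\,\dd u'|^2}{(u+u')^3}.
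\]
Here $|\Gamma_x|,|\Gamma_y|\le3$, and the last fraction is at most $64(|\dd a|^2+|\dd a'|^2)$. By \eqref{eq:key},
\[
 (\partial_t-\Delta_\theta^*)\Xi\ge-C(\rho e+\rho'e').
\]
Integrating \eqref{eq:super} over $M$ gives $\int\Xi_T\le\int\Xi_t+C\delta(T)$ for $t\ge T$. Since $\Xi\le|u-u'|$, \eqref{eq:fixedtau} shows that $\int\Xi_t\to0$ as $t\to\infty$. By the Cauchy--Schwarz inequality,
\[
 \|u_{T+\tau}-u_T\|_1^2\le2\int\Xi_T\le C\delta(T),
\]
with $C$ independent of $\tau$. Thus $u_t$ converges in $L^1$ as $t\to\infty$.

\smallskip\noindent\emph{Step 6: conclusion.}
By \eqref{eq:urho}, $\rho_t$ converges in $L^1$ to a probability density $\mu$. It is fixed by $P_t^*$, so it is smooth and positive. By interior parabolic estimates the convergence is smooth on compact sets. Hence $\psi_t$ converges smoothly on compact sets to the horizontal form $\psi_\infty=\theta+\dd\log\mu$, and \eqref{eq:tail} forces $\nabla\psi_\infty=0$. Since $\theta$ is not exact, $\psi_\infty\ne0$. Thus $\cH$ has a parallel frame and $\nabla$ is flat, a contradiction.
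\end{proof}

\begin{corollary}\label{cor:four}
A complete strong HKT four-manifold is either globally conformally hyper-K\"ahler or a compact quotient of $\R\times S^3$, with $S^3$ round. Every complete BHE surface has closed Lee form.
\end{corollary}

\begin{proof}
If $\theta=\dd f$, the forms $\mathrm e^{-f}\omega_a$ are closed, so $\mathrm e^{-f}g$ is hyper-K\"ahler. Otherwise $\nabla$ is flat and $\theta$ is non-zero and $D$-parallel. The universal cover is then $\R\times N^3$, with $\Rc^g=\frac14H^2=\frac12|\theta|^2g_N$, so $N$ is a round sphere. Deck transformations act on $\R$ by translations. Since $\theta$ is not exact, some of these are non-trivial, and the quotient is compact. For the last statement, the universal cover of a BHE surface is a strong $\SU(2)$-manifold.
\end{proof}

\section{Complete solutions of the spinorial equations}

We now take $n=6$. The GKSE for a non-zero spinor $\epsilon=\epsilon_++\epsilon_-$, a real function $\phi$ and a constant $\kappa$ are
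\begin{equation}\label{eq:gkse}
 \nabla\epsilon=0,\qquad
 \bigl(\dd\phi-\tfrac12H\bigr)\cdot\epsilon_\pm=\pm\kappa\,\epsilon_\mp,
\end{equation}
with $\dd H=0$ and the Clifford convention $\alpha\cdot\alpha=|\alpha|^2$. A solution is \emph{generic} if $\epsilon_+^*$ and $\epsilon_-$ are linearly independent, and \emph{static} if they are non-zero and orthogonal. We use the following results of \cite[Propositions~5.3 and~6.1, Appendices~A and~B]{BCFM}.

Every solution satisfies
\begin{equation}\label{eq:scalar}
 2|\dd\phi|^2-\Delta\phi-\tfrac1{12}|H|^2+2\kappa^2=0,
\end{equation}
so $\kappa$ is real or imaginary. Let $\kappa\neq0$. If $\kappa$ is imaginary, every solution is generic. Every generic solution can be replaced by a static one with the same $(g,H,\phi,\kappa)$. A static solution makes $M$ a strong $\SU(2)$-manifold with $[V_1,V_2]=0$ and a basic transverse Hermitian structure. Its transverse Lee form is
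\begin{equation}\label{eq:W}
 \theta=2\dd\phi-W,\qquad
 W=\operatorname{Re}(\kappa_+-\kappa_-)\,\eta_1+\operatorname{Im}(\kappa_++\kappa_-)\,\eta_2,\qquad
 \kappa_\pm=\kappa\frac{|\epsilon_\mp|}{|\epsilon_\pm|}.
\end{equation}
Thus $W=0$ exactly when $\kappa$ is real and $|\epsilon_+|=|\epsilon_-|$.

We call a static solution \emph{standard} if $\kappa$ is real, possibly zero, $|\epsilon_\pm|=1$ and $\theta=2\dd\phi$. For $\kappa\ne0$ these are the BHE$_\R$ structures of \cite[Theorem~6.8]{BCFM}. For $\kappa=0$ they are the Type~I solutions with two spinors studied in \cite{GMW}.

\subsection{Sufficiency}

\begin{lemma}\label{lem:spinor}
Let $(M^6,g,H)$ be a strong $\SU(2)$-manifold with $[V_1,V_2]=0$ and $\theta=2\dd\phi_0$. After constant rotations of $(V_1,V_2)$ and of $(\omega_a)$, we have $F_1^+=0$ and $F_2^+=\kappa_0\omega_1$ for a real constant $\kappa_0$. In any such frame, let $\epsilon_+$ be a unit parallel spinor inducing the form $\omega_1+\eta_1\wedge\eta_2$, and let $\epsilon_-=\eta_1\cdot\epsilon_+$. Then $(\epsilon_++\epsilon_-,\phi_0,\kappa_0)$ is a standard solution.
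\end{lemma}

\begin{proof}
Since $\mathcal L_{V_1}$ and $\mathcal L_{V_2}$ commute, the parallel forms $F_1^+$ and $F_2^+$ commute in $\mathfrak{su}(2)$. They are therefore linearly dependent, which gives the first claim.

The spinors $\epsilon_\pm$ are parallel, of unit norm and static. In the normal form of \cite[Section~3]{BCFM}, they are annihilated by horizontal anti-self-dual forms and satisfy
\[
 \omega_1\cdot\epsilon_\pm=2\ii\epsilon_\pm,\qquad
 \varepsilon\cdot\epsilon_\pm=-\epsilon_\pm,\qquad
 \eta_2\cdot\epsilon_\pm=\pm\ii\epsilon_\mp.
\]
We have $H=-\star\theta+\eta_1\wedge F_1+\eta_2\wedge F_2$, and $\star\theta$ acts as the Clifford product $\theta\cdot\varepsilon$. Hence $H\cdot\epsilon_\pm=\theta\cdot\epsilon_\pm\mp2\kappa_0\epsilon_\mp$, which is \eqref{eq:gkse}.
\end{proof}

\begin{theorem}\label{thm:suff}
Let $(M^6,g,J)$ be a complete simply connected BHE threefold with a non-zero Bismut-parallel vector field. Then $J$ is induced by the positive-chirality component of a standard solution of the GKSE. In particular, $M$ carries two commuting parallel holomorphic Killing fields $V$ and $JV$, and the transverse metric is globally conformally K\"ahler.

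Consequently, a complete simply connected BHE threefold is a gradient generalized Ricci soliton if and only if it is conformally balanced or has a non-zero Bismut-parallel vector field.
\end{theorem}

\begin{proof}
Let $V$ be a unit parallel field. The holonomy lies in $\SU(3)$ and fixes $V$. Thus $M$ is a strong $\SU(2)$-manifold with $\cV=\operatorname{span}\{V,JV\}$ and $I_1=J|_\cH$.

If $\nabla$ is not flat, $\cV$ is involutive. If $\nabla$ is flat, we choose $V$ so that this holds, using two local facts from \cite{AI}. First, a balanced pluriclosed metric is K\"ahler, so if $\theta_J=0$ then $H=0$ and any $V$ will do. Second, the Chern and Bismut Ricci forms differ by $\pm\dd J\theta_J$, so $\dd J\theta_J$, and hence $\dd\theta_J$, has type $(1,1)$. If the parallel form $\theta_J$ is non-zero, we take $V$ proportional to it. Then $\iota_VH$ has type $(1,1)$, so $H(V,JV,\cdot)=0$.

In either case $[V,JV]=0$, and $\theta$ is exact by Theorem~\ref{thm:main} and simple connectivity. Rotate the vertical frame so that $F_1^+=0$. Since $J$ is integrable, $H$ has no $(3,0)$-part, so $F_2$ has no $(2,0)$-part. Thus $F_2^+=\kappa_0\omega_1$, and Lemma~\ref{lem:spinor} gives the required solution. The form $\omega_1$ is basic, so the vertical fields are holomorphic, and $\dd(\mathrm e^{-2\phi_0}\omega_1)=0$.

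For the last assertion, $\Rc=-\nabla\theta_J$ shows that $f$ is a soliton potential if and only if $\theta_J-\dd f$ is parallel. This gives one implication, and the converse in the conformally balanced case. The remaining case is Theorem~\ref{thm:main}.
\end{proof}

\subsection{Splitting}

\begin{theorem}\label{thm:split}
Let $(M^6,g,\epsilon,H,\phi,\kappa)$ be a complete static solution of the GKSE with $\kappa\neq0$. Then $\dd\theta=0$, $DW=0$ and $\iota_WH=0$.

Suppose that $\kappa$ is imaginary or $|\epsilon_+|\ne|\epsilon_-|$, so that $s=|W|>0$. If $M$ is simply connected or $\nabla$ is not flat, then $M=\R_z\times N^5$ isometrically, $H$ is pulled back from $N$, and
\begin{equation}\label{eq:linear}
 \phi=\phi_0+\tfrac s2z,\qquad \kappa^2=\kappa_0^2-\tfrac14s^2.
\end{equation}
Here $(g,H,\phi_0,\kappa_0)$ are the data of a standard solution whose first vertical one-form is $\dd z$.

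Conversely, given a standard solution with $\eta_1=\dd z$ and any $s>0$ with $s\neq2|\kappa_0|$, the formulas \eqref{eq:linear} define a static solution.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives $\dd\theta=0$. By \eqref{eq:W}, the $\nabla$-parallel form $W$ is closed. Hence $\iota_WH=\dd W=0$ and $DW=0$.

Under the further hypotheses, $\theta=2\dd\phi_0$ with $\phi_0$ basic. The function $z=2(\phi-\phi_0)/s$ has $D$-parallel unit gradient $W/s$, so $M=\R\times N$ by completeness. The form $H$ is closed and annihilated by $\partial_z$, so it comes from $N$. Since $\dd W=0$, we may apply Lemma~\ref{lem:spinor} in a vertical frame with first element $\dd z$. This gives the standard solution. Comparing \eqref{eq:scalar} for the two solutions gives the formula for $\kappa^2$.

Conversely, a standard solution satisfies $\eta_1\cdot\epsilon_\pm=\epsilon_\mp$. Therefore
\[
 \bigl(\dd\phi-\tfrac12H\bigr)\cdot\epsilon_\pm=\bigl(\tfrac s2\pm\kappa_0\bigr)\epsilon_\mp,
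\]
and $\epsilon_++\kappa^{-1}(\kappa_0+\frac s2)\epsilon_-$ is a static solution of \eqref{eq:gkse}.
\end{proof}

The BHE$_{\ii\R}$ structures of \cite[Theorem~6.10]{BCFM} are the static solutions with $\kappa=\ii\lambda\neq0$ and $|\epsilon_\pm|=1$. Their transverse geometry $g^T$ is hyper-Hermitian and satisfies
\[
 \theta=2\dd\phi-2\lambda\eta_2,\qquad
 \dd_T^*\theta=\tfrac12|\dd\eta_1|^2+\tfrac12|\dd\eta_2|^2.
\]
The following corollary strengthens the non-existence of compact examples in \cite[Theorem~6.9]{BCFM}.

\begin{corollary}\label{cor:imag}
Every complete BHE$_{\ii\R}$ structure has $\dd\eta_2=0$, and its transverse geometry is locally conformally hyper-K\"ahler. On the universal cover,
\begin{equation}\label{eq:normal}
 g=q\,h+\eta_1^2+\dd t^2,\qquad
 \phi=\tfrac12\log q+\lambda t,\qquad
 \Delta_hq=-\tfrac12|\dd\eta_1|_h^2,
\end{equation}
where $h$ is a transverse hyper-K\"ahler metric, $q$ is a positive basic function, and $\dd\eta_1$ is anti-self-dual.
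\end{corollary}

\begin{proof}
Here $W=2\lambda\eta_2$, so $\dd\eta_2=0$ by Theorem~\ref{thm:split}. On the universal cover write $\eta_2=\dd t$ and $\theta=\dd\log q$. The basic forms $q^{-1}\omega_a$ are closed, so $h=q^{-1}g^T$ is transversally hyper-K\"ahler. The equation for $q$ follows from $\dd_T^*\theta=-q^{-2}\Delta_hq$ and $|\dd\eta_1|^2=q^{-2}|\dd\eta_1|_h^2$.
\end{proof}

Table~\ref{tab} collects the three cases.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\kappa$ real, equal norms & $\kappa$ real, unequal norms & $\kappa$ imaginary\\
\hline
Transverse Lee form & exact & exact & exact\\
Forced splitting & none & $\R\times N^5$ & $\R\times N^5$\\
Slope in \eqref{eq:linear} & $s=0$ & $0<s<2|\kappa_0|$ & $s>2|\kappa_0|$\\
\hline
\end{tabular}
\medskip
\caption{Complete simply connected static solutions with $\kappa\neq0$.}
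\label{tab}
\end{table}

\section{Examples}

Completeness cannot be removed from Theorems~\ref{thm:main} and~\ref{thm:split}: the incomplete solution of \cite[Example~8.3]{BCFM} has $\dd\theta\ne0$. The next examples, built from known geometries, show that the conclusions are also sharp.

\begin{example}
Only one of the two parallel fields has to split off. Let
\[
 h=U\,|\dd x|^2+U^{-1}(\dd\tau+A)^2,\qquad U=1+\frac1{2|x|},\qquad \dd A=\star_3\dd U,
\]
be the Taub--NUT metric, and let $\xi=U^{-1}(\dd\tau+A)$ be the dual of its triholomorphic Killing field. Then $\dd\xi$ is anti-self-dual, and $\Delta_h(U^{-1})=2U^{-4}|\dd U|^2_{\R^3}=\frac12|\dd\xi|_h^2$. Thus $q=2-U^{-1}$ and $\eta_1=\dd t_1+\xi$ solve \eqref{eq:normal}. By \cite[Theorem~6.10 and Section~7]{BCFM} they define a BHE$_{\ii\R}$ structure on $\R^6$. It is complete because $q\ge1$, and $\dd\eta_1\neq0$. The underlying Type~I background belongs to the class described in \cite{GMW}.
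\end{example}

\begin{example}
The non-flat compact BHE structures on $S^1\times S^2\times S^3$ of \cite{ALL} have $\dd\eta_1=0$ and $\kappa_0\ne0$. They lift to standard solutions on $\R\times S^2\times S^3$. As $s$ varies, Theorem~\ref{thm:split} produces complete non-flat examples in both of the last two columns of Table~\ref{tab}.
\end{example}

\section{Outlook}\label{sec:outlook}

The natural remaining question is whether \emph{every} complete simply connected BHE threefold is a gradient generalized Ricci soliton. We have not decided this. By Theorem~\ref{thm:suff}, a counterexample would have non-closed Lee form and no parallel vector field. The known complete examples with holonomy $\SU(3)$ in \cite{PR1} are conformally balanced. Our proof uses the quaternionic structure in two essential places, namely the identification in Lemma~\ref{lem:energy} and the gradient bound in Step~3. It also cannot extend verbatim to the full Lee form $\theta_J$, which is not closed on the complete non-flat examples of \cite{PR2} with $\dd\eta_1\neq0$.

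We have not treated the non-generic solutions of \cite[Appendix~A]{BCFM}, whose almost complex structure is not integrable. It would also be interesting to determine which hyper-K\"ahler metrics $h$, in general incomplete, can occur in \eqref{eq:normal}.

\end{document}
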